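\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Obstructions to regularity in the Monge problem]{Obstructions to regularity in the Monge problem: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with explicit constants, of the estimate of Colombo and Indrei for the monotone transport along a prescribed family of segments. Their theorem identifies this transport with the monotone optimal map for the Monge cost. We show that the identification can fail for their densities, and that the theorem is false when read as a statement about the optimal map. For every admissible family of segments, we give a simpler target density for which optimality and the estimate both hold.
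\end{abstract}

\maketitle

\section{Introduction}
Let $f$ and $g$ be densities of equal mass on a bounded convex domain $\Omega\subset\R^n$. Monge's problem is to minimize
\[
\int_\Omega |T(x)-x|\,f(x)\,dx
\]
over all maps with $T_\#f=g$. Minimizers exist \cite{EG,CFM,TW} and move mass along segments called transport rays. Exactly one of them is monotone along the rays \cite{FM}. In the plane, continuity results for this map are available under convexity hypotheses \cite{FGP,LSW2}. On the other hand, Li, Santambrogio, and Wang \cite{LSW} showed that smooth data need not give a Lipschitz map. Their method is to prescribe the rays in a triangle and then fit the densities to them. Colombo and Indrei \cite{CI} extended it to a family of segments depending on a function $\omega$.

The main result of \cite{CI}, Theorem 2.1 there, combines two assertions. The first is a two-sided estimate for the map $T$ that rearranges the mass monotonically along the prescribed segments. The second is that $T$ is the monotone optimal map.

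We prove the first assertion under weaker hypotheses and with explicit constants (Theorem \ref{main}(i)). The second cannot be proved as stated. For the densities of \cite{CI}, the map $T$ moves some mass backwards along the segments, and for $\omega(a)=a^2/2$ the true optimal map violates the estimate (Proposition \ref{false}). We therefore prove optimality under a sign condition, and we exhibit a density satisfying it for every $\omega$ (Theorem \ref{main}(ii) and (iii)). It follows that, for positive densities on a triangle $\Omega$ and every $\ep>0$,
\begin{align}
f,g\in C^\infty(\overline\Omega)\ &\not\Rightarrow\ T\in C_{loc}^{0,\frac23+\ep}(\Omega);\label{n1}\\
f,g\in C^\infty(\overline\Omega)\ &\not\Rightarrow\ T\in C^{0,\frac12+\ep}(\overline\Omega);\label{n2}\\
f,g\in C^{0,\alpha}(\overline\Omega)\ &\not\Rightarrow\ T\in C_{loc}^{0,\frac{\alpha}{1+\alpha}+\ep}(\Omega),\qquad 0<\alpha\le1.\label{n3}
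\end{align}
Statement \eqref{n1} is due to \cite{LSW}, and \eqref{n2} is stated in \cite{CI}. In place of \eqref{n3}, the smaller exponent $\alpha/(2+\alpha)$ is claimed in \cite{CI}, together with related bounds for $C^{k,\beta}$ and $W^{1,p}$ data. We do not recover those claims, and we leave open whether other examples establish them.

The geometry, the mass balance along a segment, and the reflection argument all come from \cite{LSW,CI}. Coordinates adapted to the segments also appear in \cite{D}. The simplification has three sources. Both bounds of the estimate are read off from one identity. The potential is written down as a maximum of affine functions, following the classical envelope method for the eikonal equation, so no vector field has to be integrated. Finally, the target density is chosen on each segment separately. The proof of Theorem \ref{main} is contained in \S\ref{short}. It uses neither the existence theory for Monge's problem nor Proposition \ref{false}.

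\section{Main result}
We follow the setting of \cite{CI}. Let $\Delta$ be the open triangle with vertices $(-1,0)$, $(1,0)$, $(1,1)$, and let
\begin{equation}\label{omega}
\omega\in C^0([0,1])\cap C^\infty((0,1)),\qquad \omega'>0,\qquad \omega(0)=0,\qquad \omega(1)=\tfrac12 .
\end{equation}
For $a\in(0,1)$, consider the segment
\[
l_a=\{\Phi(a,\sigma):0<\sigma<1+a\},\qquad \Phi(a,\sigma)=(\sigma-a,\ \omega(a)\sigma).
\]
The function $a\mapsto\omega(a)(x_1+a)$ is strictly increasing wherever it is positive. Hence, for each $x\in\Delta$,
\begin{equation}\label{sign}
a\mapsto x_2-\omega(a)(x_1+a)\quad\text{has exactly one zero in $(0,1)$ and passes from $+$ to $-$.}
\end{equation}
Thus the segments partition $\Delta$, and $(a,\sigma)$ are coordinates with area element
\[
J_a(\sigma)\,d\sigma\,da,\qquad J_a(\sigma)=\omega(a)+\omega'(a)\sigma .
\]

Let $f=1_\Delta$. We call $g\in C^0(\Delta)$ \emph{balanced} if it lies between two positive constants and has the same mass as $f$ on the part $\Gamma_a$ of $\Delta$ below $l_a$, for every $a$. Write $g_a=g(\Phi(a,\cdot))$. Differentiating in $a$ shows that the mass condition is equivalent to
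\begin{equation}\label{balance}
\int_0^{1+a}J_a=\int_0^{1+a}g_aJ_a\qquad\forall a\in(0,1).
\end{equation}
The \emph{monotone transport along the segments} is then the continuous map $T:\Delta\to\Delta$ given by
\begin{equation}\label{T}
T(\Phi(a,\sigma))=\Phi(a,S),\qquad\text{where}\quad\int_0^\sigma J_a=\int_0^Sg_aJ_a .
\end{equation}
On each segment it sends $J_a\,d\sigma$ to $g_aJ_a\,d\sigma$, so $T_\#f=g$ by Fubini's theorem. This is the map estimated in \cite[\S3]{CI}.

\begin{theorem}\label{main}
Let $\omega$ satisfy \eqref{omega}, let $g$ be balanced, and let $T=(T_1,T_2)$ be given by \eqref{T}.
\begin{enumerate}
\item[(i)] If $g(x)\to\gamma<1$ as $x\to0$, then
\begin{equation}\label{est}
0<\frac1{\sqrt\gamma}-1\le\liminf_{a\to0+}\frac{T_1(0,a\omega(a))}{a}\le\limsup_{a\to0+}\frac{T_1(0,a\omega(a))}{a}\le\frac1\gamma-1 .
\end{equation}
\item[(ii)] If $T_1(x)\ge x_1$ in $\Delta$, then $T$ is the monotone optimal map from $f$ to $g$ for the Monge cost. This condition holds whenever each $g_a$ is nondecreasing.
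\item[(iii)] For every $\omega$ there is a balanced $g$ satisfying the hypotheses of both \textup{(i)} and \textup{(ii)}.
\end{enumerate}
\end{theorem}

The densities considered in \cite[Theorem 2.1]{CI} are the balanced ones of the form
\begin{equation}\label{CI}
g=1+c\big(\zeta(x_1)+\eta(x_2)\big),\qquad \zeta(x_1)=-12x_1^2+12x_1-2,
\end{equation}
where $\eta$ is smooth and bounded on $(0,1)$, $\eta(0+)=0$, and $0<2c(\|\zeta\|_\infty+\|\eta\|_\infty)<1$. Part (i) applies to all of them, with $\gamma=1-2c$.

\subsection{Obstructions with smooth and H\"older data}
Let $\Delta'$ be the open triangle with vertices $(-1,0)$, $(1,1)$, $(1,-1)$. In case (ii), the symmetric extension of $T$ is the monotone optimal map between the even extensions of $f$ and $g$ to $\Delta'$. Indeed, the proof of (ii) applies with the $1$-Lipschitz potential $u(x_1,|x_2|)$.

\begin{corollary}
Statements \eqref{n1} and \eqref{n3} hold with $\Omega=\Delta'$, and \eqref{n2} holds with $\Omega=\Delta$. In each case both densities are constant near the singular point, which is the origin.
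\end{corollary}

\begin{proof}
Take $\omega(a)=a^s/2$ and the density $g=G(x_1,x_2^{1/s})$ of Lemma \ref{density}. By Theorem \ref{main}, the monotone optimal map is continuous in $\Delta$, and $T_1(0,t)$ is comparable to $t^{1/(s+1)}$ as $t\to0+$. So no representative of it is H\"older continuous near the origin with an exponent above $1/(s+1)$.

For $s=1$, $g$ is smooth on $\overline\Delta$. The even extension $G(x_1,|x_2|^{1/s})$ is smooth for $s=1/2$, and it is of class $C^{0,\alpha}$ for $s=1/\alpha$.
\end{proof}

\subsection{Why a correction is needed}
A potential that increases with unit slope along the segments certifies optimality only if all the mass moves forwards. This is not checked in \cite{CI}, and for the densities \eqref{CI} it fails for every admissible $\omega$. Indeed, $\int_0^{1/2}x_1\zeta(x_1)\,dx_1=1/16$, so
\[
\int_{\Gamma_a\cap\{x_1<1/2\}}(f-g)=-c\,\omega(a)\Big(\frac1{16}+o(1)\Big)<0\qquad\text{as }a\to0+ .
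\]
Thus $T$ carries mass backwards across the line $x_1=1/2$, while it moves mass forwards near the origin. The same densities are used in \cite{D}, so the same difficulty arises there. The next result shows that a different argument cannot close the gap.

\begin{proposition}\label{false}
Let $\omega(a)=a^2/2$. There is a balanced density of the form \eqref{CI} whose monotone optimal map $T^*$ does not satisfy
\begin{equation}\label{claim}
0<\liminf_{a\to0+}\frac{T^*_1(0,a\omega(a))}{a}\le\limsup_{a\to0+}\frac{T^*_1(0,a\omega(a))}{a}<\infty .
\end{equation}
\end{proposition}

\section{Proofs}
\subsection{The main theorem}\label{short}
We first write down the density and the potential.

\begin{lemma}\label{density}
Let $\chi\in C^\infty(\R)$ be nondecreasing, with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. On $l_a$, set
\[
g=\frac12+\lambda(a)\chi(x_1),\qquad \lambda(a)=\frac{\int_0^{1+a}J_a(\sigma)\,d\sigma}{2\int_0^{1+a}\chi(\sigma-a)J_a(\sigma)\,d\sigma}.
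\]
Then $g$ is balanced, each $g_a$ is nondecreasing, and $g=\frac12$ near the origin. If $\omega(a)=a^s/2$ with $s>0$, then $g=G(x_1,x_2^{1/s})$ for some $G\in C^\infty(\R\times[0,\infty))$.
\end{lemma}

\begin{proof}
The choice of $\lambda$ gives \eqref{balance}. Since $J_a$ is increasing and $\chi=1$ on the last quarter of $l_a$, we have $0<\lambda\le2$. The first assertions follow.

If $\omega(a)=a^s/2$, then $J_a(\sigma)$ is proportional to $a+s\sigma$, so $\lambda$ is a rational function with no poles in $[0,\infty)$. For $x_1>0$, the parameter $a$ solves $a(x_1+a)^{1/s}=(2x_2)^{1/s}$. The left side has a positive derivative in $a\ge0$, so $a$ is a smooth function of $(x_1,x_2^{1/s})$. For $x_1\le\frac14$, $g$ is constant.
\end{proof}

\begin{lemma}\label{potential}
There is a $1$-Lipschitz function $u$ on $\overline\Delta$ that increases with unit slope along every $l_a$.
\end{lemma}

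\begin{proof}
Let $\nu_a=(1,\omega(a))/\sqrt{1+\omega(a)^2}$ be the direction of $l_a$, and set
\[
u=\sup_{0<a<1}L_a,\qquad L_a(x)=\nu_a\cdot(x+a\mathbf e_1)-\int_0^a\nu_{a'}\cdot\mathbf e_1\,da' .
\]
Each $L_a$ is $1$-Lipschitz, hence so is $u$. Moreover,
\[
\partial_aL_a(x)=(\partial_a\nu_a)\cdot(x+a\mathbf e_1)=\frac{\omega'(a)}{(1+\omega(a)^2)^{3/2}}\big(x_2-\omega(a)(x_1+a)\big).
\]
By \eqref{sign}, the supremum is attained at the $a$ for which $x\in l_a$. So $u=L_a$ on $l_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We have $(0,a\omega(a))=\Phi(a,a)$. Write its image as $\Phi(a,ra)$, so that the quotient in \eqref{est} equals $r-1$. Let $\bar g$ be the mean of $g_a$ over $(0,ra)$ with weight $J_a$. Then \eqref{T} reads
\[
\frac1{\bar g}=\frac{\int_0^{ra}J_a}{\int_0^aJ_a}=\frac{2\omega(a)\,r+a\omega'(a)\,r^2}{2\omega(a)+a\omega'(a)} .
\]
The right side is a convex combination of $r$ and $r^2$, so $r$ lies between $\bar g^{-1/2}$ and $\bar g^{-1}$. In particular, $r$ is bounded. The piece of $l_a$ over which we average therefore shrinks to the origin as $a\to0$. Hence $\bar g\to\gamma$, and \eqref{est} follows.

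(ii) If $T_1(x)\ge x_1$, Lemma \ref{potential} gives $u(T(x))-u(x)=|T(x)-x|$. For any map $T'$ with $T'_\#f=g$,
\[
\int_\Delta|T'(x)-x|\,dx\ge\int_\Delta(u\circ T'-u)=\int_\Delta u\,(g-f)=\int_\Delta|T(x)-x|\,dx .
\]
So $T$ is optimal. Its transport rays are the $l_a$, and it is increasing along them.

If $g_a$ is nondecreasing, then $\sigma\mapsto\int_0^\sigma(1-g_a)J_a$ first rises and then falls. By \eqref{balance} it vanishes at both ends, so it is nonnegative. This means that $S\ge\sigma$ in \eqref{T}.

(iii) Take $g$ from Lemma \ref{density}.
\end{proof}

\subsection{The counterexample}
Let $\omega(a)=a^2/2$. As in \cite{CI}, let $a(t)$ solve $t=\omega(a)(1+a)$, and take $\eta=N''$ with $N(t)=t^2a(t)^2$. Since $t\,a'(t)=q(a):=a(1+a)/(2+3a)$, we find
\[
\eta=2a^2+6aq+2q^2+2aqq',\qquad\text{so that}\qquad 0\le\eta(t)\le Ct .
\]
Direct integration gives
\[
\int_{\Gamma_a}\eta(x_2)=\frac{N(\omega(a)(1+a))}{\omega(a)}=\omega(a)a^2(1+a)^2=-\int_{\Gamma_a}\zeta(x_1).
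\]
Thus, for any admissible $c$, the density \eqref{CI} is balanced. It is continuous on $\overline\Delta$, it satisfies $\frac12\le g\le\frac32$, and for some $\delta>0$,
\begin{equation}\label{zones}
f>g\ \text{ on }\{x_1\le\tfrac15,\ x_2\le\delta\},\qquad f<g\ \text{ on }\{\tfrac14\le x_1\le\tfrac12\}.
\end{equation}

Fix a $1$-Lipschitz function $v$ on $\overline\Delta$ that maximizes $\int v\,(g-f)$. An oriented segment $[x,y]$ with $v(y)-v(x)=|y-x|>0$ is a \emph{transport segment}, and a maximal one is a \emph{ray}. We use the following standard facts; see \cite{CFM,TW,FM} or \cite[\S3.1]{S}.
\begin{enumerate}
\item[(F1)] A transport segment that contains an interior point of a ray is part of that ray.
\item[(F2)] Every point of $\{f>g\}$ is the initial point of a transport segment ending in $\{f\le g\}$. Every point of $\{f<g\}$ is the final point of one starting in $\{f\ge g\}$. (Apply Kantorovich duality to the positive and negative parts of $f-g$.)
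\item[(F3)] The map $T^*$ moves points forwards along rays. On almost every ray, it is the increasing rearrangement between the conditional measures of $f$ and $g$.
\end{enumerate}
Fact (F3) is also what gives a meaning to the pointwise values in \eqref{claim}. We use these values only at almost every point of the $x_2$-axis.

\begin{proof}[Proof of Proposition \ref{false}]
Suppose that \eqref{claim} holds. Throughout, $t>0$ is small, $\rho=t^{1/3}$, and constants do not depend on $t$. The assumption says that $z(t):=T^*_1(0,t)\asymp\rho$. Let $R_t$ be the ray through $(0,t)$ and its image. It is oriented to the right and has the form
\[
x_2=t+m(t)x_1,\qquad -\ell(t)\le x_1\le b(t).
\]
These rays do not cross, and $b\ge z$, so $m$ is locally of bounded variation. By the area formula, for almost every $t$ the conditional densities on $R_t$ are $j_t$ and $gj_t$, where
\[
j_t(x_1)=1+m'(t)x_1\ge0\quad\text{on }[-\ell,b].
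\]
Since $j_t(0)=1$, a negligible family of rays corresponds to a null set of $t$. Hence (F3) gives, for almost every $t$,
\begin{equation}\label{ray}
\int_{-\ell}^0(1-g)j_t=\int_0^zgj_t,\qquad D_t(p):=\int_{-\ell}^p(f-g)j_t\ge0,\qquad D_t(b)=0,
\end{equation}
where the integrals are taken along $R_t$ with respect to $x_1$. We call such $t$ regular.

\smallskip
\emph{Step 1: the left endpoints.} Let $t$ be regular. By \eqref{ray}, $R_t$ ends in $\{f\le g\}$. If $m<0$, then \eqref{zones} forces $b>\frac15$; since $R_t\subset\overline\Delta$, we get $m\ge-5t$ in all cases. The part of $R_t$ with $x_1\le0$ therefore has height at most $6t$, and $c\le1-g\le\frac12$ there.

It follows from \eqref{ray} that $j_t$ has comparable integrals over $[-\ell,0]$ and $[0,z]$. A nonnegative affine function is at most twice its mean, so each of these intervals occupies a definite fraction of $[-\ell,z]$. Thus $\ell\asymp z\asymp\rho$.

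Now $m\le t/\ell\le C\rho^2$. So $R_t$ has height $O(\rho^2)$, and $b>\frac15$ by \eqref{zones}. Using also $j_t\ge0$ at both endpoints, we obtain
\begin{equation}\label{left}
\ell\asymp\rho,\qquad |m|\le C\rho^2,\qquad -5\le m'\le C/\rho .
\end{equation}

\smallskip
\emph{Step 2: the right endpoints.} By \eqref{left}, the interval $[-\ell,0]$ and the term $\eta$ each contribute $O(\rho)$ to $D_t(p)$. Integrating $-c\,\zeta j_t$ over $[0,p]$ gives
\begin{equation}\label{D}
D_t(p)=c\,p(1-p)\big[1-p-(3p-1)j_t(p)\big]+O(\rho),\qquad 0\le p\le b .
\end{equation}
If $b\le\frac12$, then $D_t(b)=0$ yields $(3b-1)j_t(b)\ge\frac14$, while $0\le j_t(b)\le C/\rho$. In all cases, then, there is a constant $\kappa>0$ such that
\begin{equation}\label{long}
\ell(t)\ge\kappa\rho,\qquad b(t)\ge\tfrac13+\kappa\rho,\qquad |m(t)|\le C\rho^2 .
\end{equation}
Taking limits of regular rays, we see that every $(0,t)$ with $t$ small is interior to a ray $R_t$ satisfying \eqref{long}. This ray is unique by (F1). Since rays do not cross, $m$ is locally Lipschitz. Also $m(0+)=0$. So every point of $\Delta$ below $R_t$ with $x_1=\frac14$ is interior to some $R_\tau$ with $\tau<t$.

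\smallskip
\emph{Step 3: if $y\in\Delta$ lies below $R_t$, and $y_1=-\frac12\kappa\rho$ or $y_1=\frac13+\frac12\kappa\rho$, then $y\in R_\tau$ for some $\tau<t$.}
Let $U$ be the part of $\overline\Delta$ below $R_t$ with $-\kappa\rho\le x_1\le\frac13+\kappa\rho$. On $U$ we have $v(x)=v(0,t)+x_1+O(\rho^2)$. Hence no transport segment in $U$ moves to the left by $\frac12\kappa\rho$. By (F1), no transport segment through $y$ crosses $R_t$.

In the first case, take the segment starting at $y$ given by (F2). By \eqref{zones} it must leave $U\cap\{x_1\le\frac15\}$, and it can do so only through $x_1=\frac15$. So it passes through some $(0,\tau)$ with $0<\tau<t$.

In the second case, follow backwards the segment ending at $y$ given by (F2). It must leave $U\cap\{x_1\ge\frac14\}$, and it can do so only through $x_1=\frac14$. There it meets the interior of some $R_\tau$ with $\tau<t$. In both cases (F1) gives $y\in R_\tau$.

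\smallskip
\emph{Step 4: the contradiction.} For fixed $x_1$, the height $\tau\mapsto\tau+m(\tau)x_1$ is locally Lipschitz with derivative $j_\tau(x_1)$. It therefore maps a set $E$ to a set of measure at most $\int_E|j_\tau(x_1)|\,d\tau$. We apply this on the two vertical lines of Step 3.

Let $d=\frac12\kappa\rho$. On the line $x_1=-d$, the heights in $(0,t-d\,m(t))$ are covered by rays $R_\tau$ with $\tau<t$ and $\ell(\tau)\ge d$. By \eqref{left}, almost every such $\tau$ satisfies $0\le j_\tau(-d)\le1+5d$ and $\tau\ge\kappa't$, for a constant $\kappa'\in(0,1)$. Hence $t-d\,m(t)\le(1+5d)(1-\kappa')t$, which gives
\begin{equation}\label{slope}
m(t)\ge t^{2/3}/C\qquad\text{for all small }t .
\end{equation}

Now fix a small $t$ and let $p=\frac13+\frac12\kappa\rho$. For small $\ep$, the heights in $(0,\ep)$ on the line $x_1=p$ are covered by rays $R_\tau$ with $\tau<t$ and $b(\tau)\ge p$. By \eqref{slope}, these rays have $\tau\le C\ep^{3/2}$. By \eqref{D} and $D_\tau(p)\ge0$, almost all of them satisfy $0\le j_\tau(p)\le C/(3p-1)$. Therefore
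\[
\ep\le\frac{C\ep^{3/2}}{3p-1},
\]
which is impossible as $\ep\to0$.
\end{proof}

\end{document}
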